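\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\stem}{\mathrm{stem}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Fr}{\mathrm{Fringe}}
\newcommand{\Int}{\mathrm{Interlaced}}
\newcommand{\lset}{\mathrm{L}}
\newcommand{\out}{\omega^+}
\newcommand{\bef}{\trianglelefteq}

\begin{document}

\title{Signed Heights and Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Left-Right planarity criterion in the form
due to de Fraysseix, Ossona de Mendez and Rosenstiehl, including the
fact that every strong F-coloring is realized by a planar embedding.
Each back-edge is weighted by the height of its lower end, signed by its
color. A coloring then comes from a planar embedding exactly when, at
each vertex, the outgoing branches can be arranged so that their weights
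are sorted.
\end{abstract}

\section{Introduction}

Hopcroft and Tarjan \cite{HT} showed that depth-first search decides
planarity in linear time. De Fraysseix and Rosenstiehl \cite{FR} later
characterized planar graphs by the existence of a suitable division of
the back-edges of a depth-first search tree into left and right ones.
With Ossona de Mendez \cite{FOR}, they expressed the constraints by a
single rule, that of an \emph{F-coloring}, and proved that every
\emph{strong} F-coloring is realized by a planar embedding. This result,
Theorem~2 of \cite{FOR}, is the basis of the Left-Right algorithm.
Further accounts are given by Brandes \cite{Br} and in \cite{FO}.

The proofs in \cite{FOR} and \cite{Br} follow the same plan. The coloring
is extended to the tree edges. The edges leaving a vertex are ordered by
their colors and lowpoints, with ties broken by a distinction between
thin and thick edges. Another rule orders the incoming back-edges.
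Finally, the ways in which two back-edges might cross are excluded one
by one.

The proof below needs none of these steps. We give each back-edge one
integer, its signed height, and draw the graph from the leaves to the
root, keeping the unfinished back-edges sorted by this integer. Those
that must be finished next have the largest absolute value. They
therefore lie at the two ends of the list, where nothing obstructs them.
The same idea proves that the criterion is necessary, which \cite{FOR}
states without proof, and it identifies exactly the colorings that come
from planar embeddings.

Several ingredients are known. Partial drawings with dangling edges go
back to Lempel, Even and Cederbaum \cite{LEC}. Ordered lists of left and
right attachments are used in the Hopcroft--Tarjan algorithm and in its
embedding phase \cite{MM}; see also \cite{Cai}. Lists that are accessed
at both ends and split where a tree branches underlie the
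characterization of planarity by the splittable deque, due to Auer,
Brandenburg, Glei{\ss}ner and Hanauer \cite{ABGH,Au}.
Lemmas~\ref{lem:nec} and~\ref{lem:draw} below are variations on this
picture. Signs attached to heights occur in Brandes's implementation
\cite{Br}, which sorts outgoing edges by a signed nesting depth.
Lemma~\ref{lem:strong} and the idea of its proof are from \cite{FOR}.
Our contribution is to take sortedness of signed heights as the
invariant, and to relate it directly to F-colorings
(Lemmas~\ref{lem:F} and~\ref{lem:sort}).

Section~\ref{sec:trees} fixes the notation. Section~\ref{sec:planar}
contains the whole proof, which relies on no other planarity criterion.
Section~\ref{sec:algo} turns the proof into a linear-time computation of
the embedding from the coloring, and gives an example.

All graphs are finite, connected and without loops. Parallel edges are
allowed.

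\section{Tr\'emaux Trees}
\label{sec:trees}

We use the terminology of \cite{FOR}. Let $T$ be a spanning tree of a
graph $G$, with root $r$. Write $x\preceq y$ when $x$ lies on the tree
path from $r$ to $y$. The \emph{height} $h(y)$ is the number of vertices
of this path, so that heights are positive. We assume throughout that
$T$ is a \emph{Tr\'emaux tree}: the two ends of each edge outside $T$ are
comparable. These edges are the \emph{back-edges}. Tree edges are
directed away from $r$ and back-edges towards $r$, and $\out(v)$ is the
set of edges with tail $v$.

For an edge $f$ and a vertex $v$, write $f\succeq v$ if the tail of $f$
is $\succeq v$. For two edges, write $f\succeq e$ if $f=e$, or if
$e=(u,v)$ is a tree edge and $f\succeq v$. For a back-edge $f=(x,u)$,
the first edge of the tree path from $u$ to $x$ is $\stem(u,f)$.

\begin{definition}
For a back-edge $f$, $\low(f)$ is its head. For a vertex $v$, $\low(v)$
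is the least among $v$ and the heads of the back-edges $f\succeq v$.
For a tree edge $e=(u,v)$, $\low(e)=\min(u,\low(v))$.
\end{definition}

\begin{definition}
The \emph{fringe} of an edge $e\in\out(v)$ and the \emph{low set} of a
vertex $v$ are
\begin{align*}
\Fr(e)&=\{\text{back-edges } f\succeq e:\ \low(f)\prec v\},\\
\lset(v)&=\{\text{back-edges } f\succeq v:\ \low(f)=\low(v)\}.
\end{align*}
\end{definition}

Let $e\in\out(v)$. If $\Fr(e)$ is empty then $\low(e)=v$. Otherwise
$\low(e)$ is the least head of an edge of $\Fr(e)$. All these heads lie
on the path from $r$ to $v$, where a vertex is determined by its height.

Left and right are understood as follows. In a planar embedding of $G$,
mark an angle at $r$ by a short stub, regarded as the tree edge entering
$r$. At any vertex, turning clockwise from the entering tree edge lists
the other edges \emph{from left to right}.

\begin{definition}
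A \emph{coloring} is a map $\lambda$ from the back-edges to $\{-1,1\}$.
A planar embedding \emph{realizes} $\lambda$ if each back-edge $f$ enters
$u=\low(f)$ to the left of $\stem(u,f)$ when $\lambda(f)=-1$, and to its
right when $\lambda(f)=1$.
\end{definition}

Every planar embedding, once its stub is chosen, realizes one coloring.

\section{Signed Heights and Planarity}
\label{sec:planar}

We first recall the colorings of \cite{FOR}.

\begin{definition}
For distinct $e_1,e_2\in\out(v)$, the \emph{interlace set}
is\footnote{The arXiv text of \cite{FOR} prints $f\succ\low(e_2)$, which
holds for every $f\in\Fr(e_1)$. The condition used in its proofs and in
its algorithm is the one given here.}
\[
\Int(e_1,e_2)=\{f\in\Fr(e_1):\ \low(f)\succ\low(e_2)\}.
\]
A coloring is an \emph{F-coloring} if, for each such pair, it equals $-1$
on one of $\Int(e_1,e_2)$, $\Int(e_2,e_1)$ and $1$ on the other (either
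set may be empty). An F-coloring is \emph{strong} if it is constant on
each low set $\lset(v)$.
\end{definition}

We compare them with the following notion.

\begin{definition}
Given a coloring $\lambda$, the \emph{weight} of a back-edge $f$ is its
signed height
\[
w(f)=\lambda(f)\,h(\low(f)).
\]
For $e,e'\in\out(v)$, write $e\bef e'$ if $w(f)\le w(g)$ for all
$f\in\Fr(e)$ and $g\in\Fr(e')$. The coloring is \emph{sorted} if each set
$\out(v)$ has a \emph{sorted listing}, that is, an enumeration
$e_1,\dots,e_k$ with $e_i\bef e_j$ whenever $i<j$.
\end{definition}

The first two lemmas contain all the topology that we need.

\begin{lemma}
\label{lem:nec}
A coloring realized by a planar embedding is sorted.
\end{lemma}

\begin{proof}
The edges leaving $r$ have empty fringes. So consider a tree edge
$e=(u,v)$, and let $e_1,\dots,e_k$ be the edges of $\out(v)$ from left to
right. Let $P$ be the tree path from $r$ to $u$, and let $S$ be the
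subtree of $T$ on the vertices $\succeq v$. Keep only $P$, $S$ and the
edges between them, which are $e$ and the members of the sets $\Fr(e_i)$.
Contracting $P$ and $S$ leaves two vertices joined by parallel edges in
the plane. Hence the clockwise order of these edges around $S$ is their
counterclockwise order around $P$.

Read this order starting from $e$. Around $S$ we meet
$\Fr(e_1),\dots,\Fr(e_k)$ one after the other. Around $P$ we go down the
left side and then up the right side, so the weights never decrease.
Thus $e_1,\dots,e_k$ is a sorted listing.
\end{proof}

\begin{lemma}
\label{lem:draw}
A sorted coloring is realized by a planar embedding.
\end{lemma}

\begin{proof}
The \emph{branch} of an edge $e\in\out(u)$ is the graph formed by the
edges $f\succeq e$, in which each $f\in\Fr(e)$ is cut short: in place of
its head, it has a \emph{loose end} of its own, of weight $w(f)$. By a
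triangle we mean one with a horizontal top side and an apex below it.
We show, by induction on its size, that the branch can be drawn without
crossings in any triangle so that:
\begin{enumerate}
\item[(a)] $u$ is the apex, the loose ends are interior points of the top
side, and the rest of the drawing avoids the boundary;
\item[(b)] the weights of the loose ends are non-decreasing from left to
right;
\item[(c)] every uncut back-edge enters its head on the side given by
its color (at $u$, the edges are read from left to right within the
triangle).
\end{enumerate}

If $e$ is a back-edge, draw a segment. Let now $e=(u,v)$ be a tree edge,
and let $e_1,\dots,e_k$ be a sorted listing of $\out(v)$, possibly empty.
In the interior of the given triangle choose a smaller triangle $\Delta$,
put $v$ at its apex, and draw $e$ as a segment. Draw the branches of
$e_1,\dots,e_k$ in $\Delta$, in $k$ triangles with apex $v$ placed side by
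side from left to right (Fig.~\ref{fig:step}).

The weights along the top of $\Delta$ are non-decreasing, and they lie
between $-h(u)$ and $h(u)$. The edges that must now be joined to $u$ are
those of weight $-h(u)$, which form a prefix of the sequence, and those
of weight $h(u)$, which form a suffix. Lead the former to $u$ by nested
arcs passing to the left of $\Delta$ and of $e$, and the latter by nested
arcs passing to the right. Since $e$ is their stem, (c) holds. The
remaining loose ends are those of $\Fr(e)$. Prolong them, in the same
order, to the top of the large triangle. This gives (a) and (b).

Finally, draw the branches of the edges of $\out(r)$ side by side with
common apex $r$, and put the stub below. There are no loose ends, and we
have the required embedding of $G$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[dotted] (0,0)--(-5,4.5)--(5,4.5)--cycle;
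\fill[gray!20] (0,1.6)--(-1.5,3)--(1.5,3)--cycle;
\draw[very thick] (0,0)--(0,1.6);
\draw (-1.1,3) .. controls (-1.1,3.6) and (-2,3.6) .. (-2,2.9)
      .. controls (-2,2.4) and (-0.8,1.1) .. (0,0);
\draw (1.1,3) .. controls (1.1,3.6) and (2,3.6) .. (2,2.9)
      .. controls (2,2.4) and (0.8,1.1) .. (0,0);
\foreach \x in {-0.66,-0.22,0.22,0.66} \draw (\x,3)--(\x,4.5);
\fill (0,0) circle (2pt) node[below] {$u$};
\fill (0,1.6) circle (2pt) node[right] {$v$};
\node[right] at (0,0.9) {$e$};
\node at (0,2.5) {$\Delta$};
\node at (-2.2,3.8) {$-h(u)$};
\node at (2.2,3.8) {$h(u)$};
\node[above] at (0,4.5) {$\Fr(e)$};
\end{tikzpicture}
\caption{The edges entering $u$ carry the two extreme weights.}
\label{fig:step}
\end{figure}

It remains to compare the three kinds of colorings.

\begin{lemma}
\label{lem:F}
A sorted coloring is an F-coloring.
\end{lemma}

\begin{proof}
Let $e_1,e_2\in\out(v)$ be distinct, named so that $e_1\bef e_2$. If
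$f\in\Int(e_1,e_2)$, some $g\in\Fr(e_2)$ has $|w(g)|<|w(f)|$. Together
with $w(f)\le w(g)$, this forces $w(f)<0$. Symmetrically, every edge of
$\Int(e_2,e_1)$ has positive weight.
\end{proof}

\begin{lemma}
\label{lem:strong}
Any F-coloring can be changed into a strong one.
\end{lemma}

\begin{proof}
An interlace set that meets a low set contains it. Indeed, let
$f\in\Int(e_1,e_2)\cap\lset(v)$, where $e_1,e_2\in\out(x)$. The vertices
$v$ and $x$ are both $\preceq f$, hence comparable. If $v\preceq x$, then
$\low(v)\preceq\low(e_2)\prec\low(f)=\low(v)$, which is absurd. So
$x\prec v$, and the tree path from $x$ to $v$ begins with $e_1$. Every
$g\in\lset(v)$ now satisfies $g\succeq e_1$ and $\low(g)=\low(f)$, and so
lies in $\Int(e_1,e_2)$.

Call two back-edges adjacent if they share a low set, and give each
connected class the color of one of its members. A class that meets an
interlace set lies inside it, so it was already monochromatic. Hence no
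edge of an interlace set changes color, and the result is a strong
F-coloring.
\end{proof}

\begin{lemma}
\label{lem:sort}
A strong F-coloring is sorted.
\end{lemma}

\begin{proof}
An edge of $\out(v)$ with empty fringe may be listed anywhere, and $\bef$
is transitive on the other edges. So it suffices to show that any two
distinct edges $e_1,e_2\in\out(v)$ are comparable. Name them so that the
weights are negative on $\Int(e_1,e_2)$ and positive on $\Int(e_2,e_1)$.
Suppose that $e_1\bef e_2$ fails: $w(f)>w(g)$ for some $f\in\Fr(e_1)$ and
$g\in\Fr(e_2)$. We show that $e_2\bef e_1$.

If $|w(f)|>|w(g)|$, then $f\in\Int(e_1,e_2)$, so $w(f)=-|w(f)|<w(g)$, a
contradiction. In the same way $|w(g)|>|w(f)|$ is impossible. Therefore
$w(f)=-w(g)>0$, and $f$ and $g$ have the same head $y$. Because of their
signs, $f\notin\Int(e_1,e_2)$ and $g\notin\Int(e_2,e_1)$, which gives
$\low(e_1)=\low(e_2)=y$.

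The coloring is strong and $\lambda(f)\ne\lambda(g)$, so $y\ne\low(v)$.
Hence some $e_0\in\out(v)$ has $\low(e_0)\prec y$. For $i=1,2$ the set
$\Fr(e_i)=\Int(e_i,e_0)$ is then monochromatic. All weights in $\Fr(e_1)$
are thus positive and all weights in $\Fr(e_2)$ are negative, so
$e_2\bef e_1$.
\end{proof}

We obtain Theorem~2 of \cite{FOR}, with one more equivalent condition and
an exact description of the realizable colorings.

\begin{theorem}
\label{thm:main}
For a graph $G$ and any Tr\'emaux tree of $G$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $G$ is planar;
\item[(ii)] there is an F-coloring;
\item[(iii)] there is a strong F-coloring;
\item[(iv)] there is a sorted coloring.
\end{enumerate}
A coloring is realized by a planar embedding if and only if it is sorted.
Every strong F-coloring is so realized: the back-edges of color $-1$
reach their lower ends on the left of the tree, and those of color $1$ on
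the right.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:nec} and~\ref{lem:draw}, the realizable colorings are
the sorted ones. In particular (i)$\Leftrightarrow$(iv).
Lemmas~\ref{lem:F}, \ref{lem:strong} and~\ref{lem:sort} give
(iv)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). The last
assertion is Lemma~\ref{lem:sort} followed by Lemma~\ref{lem:draw}.
\end{proof}

The three classes of colorings are distinct. In the graph made of three
parallel edges, giving the two back-edges opposite colors yields a sorted
coloring that is not strong. Next, take the tree with edges $(r,v)$,
$(v,a)$, $(v,b)$, and join each of $a$ and $b$ to $r$ by two back-edges of
opposite colors. All interlace sets are empty, so this is an F-coloring.
It is not sorted, since both fringes at $v$ carry the weights $-1$
and~$1$.

\section{The Embedding Algorithm}
\label{sec:algo}

This section is not needed for Theorem~\ref{thm:main}. We assume that a
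sorted coloring, for instance a strong F-coloring, is given. For the
linear-time search for such a coloring we refer to \cite{FOR,Br}.

\subsection{Outline}

For each edge $e$ we compute a list $W(e)$ of the edges of $\Fr(e)$, in
the order of their loose ends. For a back-edge, $W(e)=(e)$. The tree
edges $e=(u,v)$ are treated from the leaves to the root:
\begin{itemize}
\item Find a sorted listing $e_1,\dots,e_k$ of $\out(v)$, and concatenate
$W(e_1),\dots,W(e_k)$.
\item Remove the prefix $A(e)$ of weight $-h(u)$ and the suffix $B(e)$ of
weight $h(u)$. What remains is $W(e)$.
\end{itemize}
At the root any listing will do. To get the left-to-right order at a
vertex, take its sorted listing and replace each tree edge $e$ by the
reverse of $A(e)$, then $e$, then the reverse of $B(e)$. This is the
embedding drawn in Lemma~\ref{lem:draw}.

\subsection{Complexity}

Let $m$ be the number of edges. With doubly linked lists, the
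concatenations and removals take $O(m)$ time in all. To find the
listings, record for each edge $e$ with non-empty fringe the weight
$c(e)$ of one member of $\Fr(e)$ with least head. This is done while
computing $\low$. One bucket sort then orders all the sets $\out(v)$ by
$c$, the edges with empty fringe being put last.

If $c(e)<c(e')$, then $e$ precedes $e'$ in every sorted listing. Among
the edges of $\out(v)$ with the same value $c$, an edge whose list begins
with a weight less than $c$ must come first, and an edge whose list ends
with a weight greater than $c$ must come last. The other lists carry only
the weight $c$, and their order is immaterial. Ties are therefore
resolved in constant time per edge, and the total time is $O(m)$.

\subsection{Example}

Consider the octahedron, with equator $1,2,3,4$ and poles $a,b$. Take the
tree with root $1$ and edges $(1,2)$, $(2,3)$, $(3,4)$, $(4,a)$, $(4,b)$,
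so that $h(i)=i$. Color $(a,2)$ and $(a,3)$ by $-1$, and the other five
back-edges by $1$. This is a strong F-coloring. The table shows the
weights in each list, before and after the removal.
\[
\begin{array}{c|l|l}
e&\text{concatenation}&W(e)\\\hline
(4,a)&-3\mid -2\mid 1&-3,-2,1\\
(4,b)&1\mid 2\mid 3&1,2,3\\
(3,4)&-3,-2,1\mid 1\mid 1,2,3&-2,1,1,1,2\\
(2,3)&-2,1,1,1,2&1,1,1\\
(1,2)&1,1,1&\emptyset
\end{array}
\]
At the root, for instance, the resulting order is
$(1,2),(b,1),(4,1),(a,1)$.

\end{document}
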